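# Periodicity and quasi-periodicity of limit cycles near a max-plus dynamical system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Yamazaki and Ohmori related the period of the limit cycle of a max-plus Sel'kov system to a parameter $R\in(1,4)$, and found gaps between the regions of consecutive periods. We treat the whole family of smooth maps from which that system arises in the ultradiscrete limit $\varepsilon\to0$. For every $R\in(1,4)$ and small $\varepsilon>0$, we prove that one invariant circle attracts all orbits except the fixed point. The mean period is continuous and nondecreasing in $R$, and its graph lies within a horizontal distance $O(\varepsilon)$ of the max-plus graph, which is a devil's staircase. Quasi-periodic motion occupies a set of $R$ of measure zero at $\varepsilon=0$. For small $\varepsilon>0$ it occupies a set of positive measure, of size $O(\varepsilon\log^2(1/\varepsilon))$.

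---

Ultradiscretization turns a difference equation with positive coefficients into a max-plus equation [1]. Combined with tropical discretization [2], it gives piecewise linear models of dissipative oscillations. The value of such a model depends on how much of the original dynamics it retains. For limit cycles this is a delicate question, because the limit replaces a diffeomorphism by a map that collapses whole regions of the plane.

Starting from the max-plus Sel'kov model [3], Yamazaki and Ohmori [4] considered
$$X_{n+1}=Y_n+\max(0,RX_n),\qquad Y_{n+1}=1-\max(0,RX_n),\qquad 1<R<4. \tag{1}$$
They obtained the intervals of $R$ with limit cycles of period $p=6,7,\dots$. In the gaps between these intervals they found cycles with $p+(p+1)$ states, which they called quasi-periodic. A Poincaré map for $R=2$ was given in [5], and a two-parameter extension in [6]. Equation (1) is a border-collision normal form with a zero determinant, whose invariant polygons and return maps are studied in [7,8]. These results concern piecewise linear maps. For the discrete Sel'kov model before the limit, phase locking with seven states was found numerically at $R=2$ [9]. We know of no global result for that model near the limit, and in this letter we prove one.

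With exponent $R$ and infinite time step, the tropically discretized Sel'kov model is
$$x_{n+1}=y_n(a+x_n^R),\qquad y_{n+1}=\frac{b}{a+x_n^R}. \tag{2}$$
Put $x=a^{1/R}e^{X/\varepsilon}$, $y=a^{1/R-1}e^{Y/\varepsilon}$ and $ba^{-1/R}=e^{1/\varepsilon}$. Then eq. (2) becomes
$$X_{n+1}=Y_n+\psi(RX_n),\qquad Y_{n+1}=1-\psi(RX_n),\qquad \psi(Z)=\varepsilon\log(1+e^{Z/\varepsilon}). \tag{3}$$
For $\varepsilon=0$ we set $\psi(Z)=\max(0,Z)$, which gives eq. (1). The only fixed point has $X=1$.

Call $n$ a *rise time* if $X_{n-1}<1\le X_n$. The *mean period* of an orbit is the limit of its $l$-th rise time divided by $l$. We reserve the word *quasi-periodic* for motion with an irrational mean period.

**Theorem.** *Let $I\subset(1,4)$ be a compact interval. There are $\varepsilon_0,L>0$ such that, for $R\in I$ and $0\le\varepsilon\le\varepsilon_0$, all nonstationary orbits of eq. (3) have the same mean period $P_\varepsilon(R)$, and the following statements hold.*

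*(i) For $\varepsilon>0$ there is a normally attracting invariant $C^1$ circle $\Gamma$, and every nonstationary orbit is asymptotic to an orbit on $\Gamma$. If $P_\varepsilon(R)=p/q$ in lowest terms, each such orbit converges to a cycle of $p$ states making $q$ turns. If $P_\varepsilon(R)$ is irrational, then $\Gamma$ is $C^\infty$ and the motion on it is conjugate to an irrational rotation.*

*(ii) $P_\varepsilon(R)$ is continuous on $I\times[0,\varepsilon_0]$, and*
$$P_\varepsilon(R)\le P_{\varepsilon'}(R')\qquad\text{whenever}\qquad R'-R\ge L|\varepsilon'-\varepsilon|. \tag{4}$$

*(iii) The set $Q_\varepsilon$ of $R\in I$ with irrational $P_\varepsilon(R)$ has Lebesgue measure $|Q_0|=0$ and $|Q_\varepsilon|=O(\varepsilon\log^2(1/\varepsilon))$. For $\varepsilon>0$, it has positive measure in every subinterval on which $P_\varepsilon$ is not constant.*

Lemma 2 below shows that $P_0$ takes every rational value $p/q\ge6$ on an interval. By (4), each of these intervals survives for small $\varepsilon$, with its ends moved by $O(\varepsilon)$. Thus each gap of [4] continues to a region containing all mean periods between $p$ and $p+1$, with quasi-periodic motion for a set of positive measure.

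The case $\varepsilon=0$ serves as a skeleton, and there we use the standard argument for expanding circle maps with a flat piece [10,11]. The new part is $\varepsilon>0$. The maps are not $C^1$-close to eq. (1), so persistence theorems do not apply, and we construct the circle from invariant cones. The final measure argument is Herman's [12]. Basic facts on monotone circle maps [13] are used freely.

We may assume $1.8\in I$. Positive constants $\kappa$ (small) and $C$ (large), and the constants in $O(\cdot)$, depend only on $I$ and may change from line to line.

First we rewrite eq. (3). With $Z_n=RX_n$ and $u_n=\psi(Z_n)=1-Y_{n+1}$, it reads
$$u_{n+1}=\psi(Z_{n+1}),\qquad Z_{n+1}=R(1+u_n-u_{n-1}). \tag{5}$$
Let $F(u_0,u_1)=(u_1,u_2)$. For $\varepsilon>0$, $F$ is a diffeomorphism of the plane onto the upper half-plane, on which it is smoothly conjugate to eq. (3). The fixed point is $(u^*,u^*)$ with $u^*=\psi(R)$, and it has no other preimage. Put $v_n=u_n-u^*$ and define $\theta\in(0,\pi/3)$ by $\cos\theta=\sqrt R/2$.

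For small $\varepsilon\ge0$, every nonstationary orbit has $Z_n\le0$ infinitely often. Suppose instead that $Z_n>0$ for all large $n$. Then $v_{n+1}=R\bar\sigma_n(v_n-v_{n-1})$, where the secant slope $\bar\sigma_n$ of $\psi$ lies in $[1-\varepsilon,1]$ by convexity. In suitable linear coordinates, each step multiplies the length of $(v_{n-1},v_n)$ by $\sqrt R+O(\varepsilon)>1$ and turns it by $\theta+O(\varepsilon)$. Hence $v_n\to-\infty$ along a subsequence, which contradicts $u_n\ge0$.

Next we solve the linear part. Define
$$\beta_n=R^{(n-1)/2}\,\frac{\sin n\theta}{\sin\theta},\qquad c_n=R+R^2\beta_{n-2},$$
and let $c(t)$, $t\ge0$, be the piecewise linear interpolation of $c_n$. In the notation of [4], $c_{n+2}=RG_X(n,R)$. We have $\beta_{n+1}=R(\beta_n-\beta_{n-1})$, $c_0=c_1=0$, and
$$c(t+1)=R\,(1+c(t)-c(t-1))\qquad(t\ge1). \tag{6}$$
The slope of $c$ on $[n,n+1]$ is $R\beta_n$. Let $j\ge4$ be the least integer with $j\theta>\pi$, and let $T$ be the first zero of $c$ in $(1,\infty)$.

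**Lemma 1.** *(a) We have $j+1<T<j+3$, and $\beta_n<0$ for $j\le n\le T+1$. Moreover $c>1$ on $[2,T-1]$, and $T$ is continuous in $R$.*

*(b) Let $R\ge1.8$, $t\in[T-1,T]$ and $c(t)\le1$. Then the slope of $c$ at $t$ is at most $-R^3$, and $\partial_Rc(t)\ge0.9$.*

*Proof.* (a) Since $c_n\ge R$ for $2\le n\le j+1$, we have $T>j+1$. From $(j+1)\theta\in(\pi+\theta,\pi+2\theta]$ we get
$$\beta_{j+1}\le-R^{j/2}\le-R^2. \tag{7}$$
Hence $c_{j+3}<0$ and $T<j+3$.

We must check that $n\theta<2\pi$ for integers $n\le T+1$. If $T<j+2$, then $n\theta\le\pi+3\theta<2\pi$. Suppose $T\ge j+2$, so that $c_{j+2}\ge0$ and $n\le j+3$.

- For $R>2$, we have $n\theta\le\pi+4\theta<2\pi$.
- The value $R=2$ does not occur, since then $j=5$ and $c_7=-14$.
- For $R<2$, we have $j=4$, and $c_6=R(R-1)(R^3-R^2-R-1)\ge0$ forces $R>1.8$. Then $\cos\theta>0.67>\cos(2\pi/7)$, so $7\theta<2\pi$.

Thus $c$ strictly decreases from $t=j$ until beyond $T+1$, and so $T$ is continuous in $R$. By eq. (6), $c(T+1)<0$ gives $c(T-1)>1$. Hence $c>1$ on $[2,T-1]$.

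(b) Write $t=n+s$ with $0\le s<1$, and put $\lambda=-R\beta_n$. As $c(t)\le1$, we have $n\in\{j+1,j+2\}$, so $n\ge5$. If $n=j+2$, part (a) gives $\beta_{j+3}<0$, that is, $\beta_{j+2}<\beta_{j+1}$. In both cases $\lambda\ge R^3$ by (7).

Induction on eq. (6) gives
$$R(4-R)\,\partial_Rc_n=(2n+2-R)c_n-(n-2)c_{n+1}-nR .$$
Interpolate between $n$ and $n+1$, using $c_n=c(t)+s\lambda$, $c_{n+1}=c(t)-(1-s)\lambda$ and $c_{n+2}=R(1-\lambda)$. The result is
$$R(4-R)\,\partial_Rc(t)=(n+4-R+ns)\,c(t)+\lambda M-nR(1+s),$$
$$M=(n-2)\{1+(R-2)s+s^2\}+s(R-2+2s).$$
For $R\ge1.8$ and $n\ge5$,
$$M\ge\tfrac34(n-2)(1+s)-0.005\ge0.44\,n(1+s).$$
Since $\lambda\ge3.24R$ and $c(t)\ge0$, we obtain $\partial_Rc(t)\ge0.42\,n/(4-R)>0.9$. ∎

The integers $n\in[T-2,T+1]$ satisfy $n\ge j$. By compactness of $I$ and continuity of $T$, therefore,
$$\beta_n\le-\kappa\qquad\text{for all integers } n\in[T-2-\kappa,\;T+1+\kappa]. \tag{8}$$

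Now we describe the max-plus case $\varepsilon=0$. When $Z_n\le0$ and $u_{n-1}\ge0$, the state is $(u_n,u_{n+1})=(0,Rs)$ with $s\in[0,1]$. Assign to it the phase $\phi=n-s$. Then $u_k=c(k-\phi)$ as long as $k-\phi\le T$. For the last such $k$, we have $u_{k+1}=0$ and $u_{k+2}=R\max\{0,1-c(k-\phi)\}$. The next phase is therefore
$$g(\phi)=k+\min\{1,c(k-\phi)\},\qquad k\in\mathbb Z,\quad T-1\le k-\phi\le T. \tag{9}$$
By Lemma 1(a), $g$ is well defined, continuous in $(\phi,R)$, and nondecreasing and Lipschitz in $\phi$. It satisfies $g(\phi+1)=g(\phi)+1$. Each return contains one rise time. Hence all nonstationary orbits have mean period $P_0(R)=\lim_l g^l(0)/l$, which is continuous in $R$.

**Lemma 2.** *$P_0$ is nondecreasing, equals $6$ for $R\le1.8$, and tends to infinity as $R\to4$. For each $p/q\ge6$ in lowest terms, $J_{p/q}=\{R:g^q(0)=p\}$ is an interval with nonempty interior on which $P_0=p/q$. Removing from $I$ those with $q\le K$ leaves $O(K^2)$ intervals, each of length $O(5^{-K})$.*

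*Proof.* For $R\le1.8$ we have $c_5>1$ and $c_6<0$, so $g=6$ near $\phi=0$. For $R\ge1.8$, Lemma 1(b) shows that
$$\partial_\phi g\ge5,\qquad \partial_Rg\ge0.9\qquad\text{wherever } g\notin\mathbb Z. \tag{10}$$
So each $g^q(0)$ is nondecreasing in $R$, and $J_{p/q}$ is an interval. Also $P_0\ge T-1\to\infty$ as $R\to4$.

The set $g^{-1}(p)$ is an interval of positive length whose ends move continuously with $R$. For $p/q>6$, the point $g^{q-1}(0)$ crosses it from left to right as $R$ increases. Hence $J_{p/q}$ has interior points.

Only $O(K^2)$ of the intervals with $q\le K$ meet $I$. On a component of their complement, $g^l(0)\notin\mathbb Z$ for $1\le l\le K$. There $g^K(0)$ varies by less than $1$, while its derivative in $R$ is at least $0.9\cdot5^{K-1}$ by (10). ∎

The intervals $J_p$ with integer $p$ are those tabulated in [4]. Letting $K\to\infty$ gives $|Q_0|=0$.

We turn to $\varepsilon>0$. Choose a small $\eta>0$, and then take $\varepsilon$ small compared with $\eta$. The symbol $o(1)$ denotes a quantity tending to zero uniformly as $\varepsilon\to0$ with $\eta$ fixed. Put $\sigma_n=\psi'(Z_n)\in(0,1)$. Then $\sigma_n=1-o(1)$ if $Z_n\ge\eta/2$, and $\sigma_n=o(1)$ if $Z_n\le-\eta$.

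Define the reset region
$$S=\{(u_0,u_1):0\le u_0\le\eta,\ 0\le u_1\le R+5\eta\}.$$
For $\mathbf u\in S$, let $m$ be the least $n\ge2$ with $Z_n\le\eta/2$, and put $s=\min(1,u_1/R)$ and $t=m+s$. We call the steps from $0$ to $m$ a *loop*.

Tangent vectors evolve by
$$w_{n+1}=R\sigma_{n+1}(w_n-w_{n-1}). \tag{11}$$
Let $\mathcal C_\delta(\mathbf u)$ be the convex cone of vectors $(w_0,w_1)$ within angle $\delta$ of

- the quadrant $\{w_0\le0\le w_1\}$, if $u_1\le\eta$;
- the half-line $\{w_0=0\le w_1\}$, if $u_1>\eta$.

Finally, put $W_n=v_{n-1}w_n-v_nw_{n-1}$. It is negative exactly when the tangent vector points clockwise around the fixed point.

**Lemma 3.** *Let $\mathbf u\in S$.*

*(a) We have $m\le C$, $F^m(\mathbf u)\in S$, and $T-O(\eta)\le t\le T+1+O(\eta)$. Also*
$$u_n=c(n+s)+O(\eta)\quad(0\le n<m),\qquad Z_m=c(t)+O(\eta),\qquad\min(Z_m,Z_{m+1})\le-\kappa .$$
*The loop contains exactly one rise time.*

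*(b) Let $(w_0,w_1)\in\mathcal C_{2\eta}(\mathbf u)$ with $|w_0|+|w_1|=1$. Then $w_{m-1}\le-\kappa$ and $(w_m,w_{m+1})\in\mathcal C_\eta(F^m\mathbf u)$. Moreover $|w_n|\le C$ and $W_n\le-\kappa$ for $1\le n\le m$.*

*Proof.* (a) For $2\le n<m$ we have $u_n=Z_n+o(1)$, so eq. (5) follows eq. (6) with errors $O(\eta)$. By Lemma 1(a) and (8), $c$ exceeds $1$ on $[2,T-1]$ and has slope at most $-\kappa$ near $[T-1,T+1]$. This gives the bounds on $m$ and $t$.

Since $u_m\le\eta$ and $Z_{m+1}\le R(1+\eta)$, we have $F^m(\mathbf u)\in S$. Next, $Z_{m+1}=R(1-c(t-1))+O(\eta)$. The function $\min\{c(t),R(1-c(t-1))\}$ is negative for $t\in[T,T+1]$, because $c(T-1)>1$. By compactness, $\min(Z_m,Z_{m+1})\le-\kappa$.

For $t'\in[1,T]$, the inequalities $c(t'-1)\le R\le c(t')$ hold only when $t'\in[2,3]$. So a rise time $n$ has $n+s$ close to $[2,3]$. Two rise times cannot be consecutive, so there is at most one. There is at least one, since $u_0<u^*<u_3$.

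(b) The bound on $|w_n|$ is clear. For $1\le n<m$, eq. (11) gives $w_n=w_1\beta_n-Rw_0\beta_{n-1}+o(1)$. The same formula with $n=m$ gives $\ell:=R(w_{m-1}-w_{m-2})$.

By (a) and (8), $\beta_m,\beta_{m-1}\le-\kappa$. If $u_1\le\eta$, then $s=O(\eta)$, and so $\beta_{m-2}\le-\kappa$ as well. If $u_1>\eta$, then $w_0=O(\eta)$. In either case $w_{m-1}\le-\kappa$ and $\ell\le-\kappa$. Thus
$$w_m=\sigma_m\ell<0,\qquad w_{m+1}=R\sigma_{m+1}(w_m-w_{m-1}).$$

Suppose $Z_m\le-\kappa$. Then $w_m=o(1)$ and $w_{m+1}>0$, so the vector lies in the quadrant. If $u_{m+1}>\eta$, then also $\sigma_{m+1}\ge1/2$, and the vector is within angle $o(1)$ of the half-line.

Otherwise $Z_{m+1}\le-\kappa$, so $u_{m+1}\le\eta$. Since $w_{m-1}<0$, we have $w_{m+1}\ge-R\sigma_{m+1}|w_m|=-o(1)|w_m|$. The vector is then within angle $o(1)$ of the quadrant. This proves the statement about cones.

Equations (5) and (11) give the identity
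$$W_n=R\sigma_nW_{n-1}+E(Z_n)\,w_{n-1},\qquad E(Z)=\psi(R)-\psi(Z)-\psi'(Z)(R-Z), \tag{12}$$
and $E\ge0$ by convexity. For both types of cone, $W_1=-R+O(\eta)$. For $2\le n<m$ we have $R\sigma_n>1$ and $E(Z_n)=o(1)$, so $W_n\le-1/2$.

At $n=m$, neither term in eq. (12) is positive. If $Z_m\ge0$, the first is at most $-1/4$. If $Z_m<0$, then $E(Z_m)\ge E(0)\ge1/3$, and the second is at most $-\kappa/3$. ∎

Two estimates follow along any forward orbit from $S$. The determinant of one step is $R\sigma_n$, and each loop supplies a factor $\sigma_n\le e^{-\kappa/\varepsilon}$. Hence, for small $\varepsilon$, at every point of the orbit
$$0<\det DF^n\le C2^{-n}. \tag{13}$$

Next, each loop maps the directions in $\mathcal C_{2\eta}$ into $\mathcal C_\eta$. By Birkhoff's theorem [14], it contracts the Hilbert metric of $\mathcal C_{2\eta}$ by a uniform factor. On $\mathcal C_\eta$ this metric is comparable with the angle. A matrix $A$ acts on angles at a unit vector $\mathbf w$ with derivative $\det A/|A\mathbf w|^2$. Therefore, for some $\mu<1$,
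$$\det DF^n\le C_\varepsilon\,\mu^n\,|DF^n\mathbf w|^2 \tag{14}$$
whenever the unit vector $\mathbf w$ is parallel to a forward image of a vector in $\mathcal C_\eta$. The constant $C_\varepsilon$ absorbs the incomplete loops at the two ends.

Now we construct the circle. For $0\le\alpha\le\eta$, consider the vertical segment $e_\alpha\subset S$ from $(\alpha,\alpha)$ to $F(\alpha,\alpha)=(\alpha,u^*)$. The images $F^n(e_\alpha)$, $n\ge0$, join to form one curve $\xi_\alpha$.

Use polar coordinates $(r,\Theta)$ about the fixed point, with $\Theta\in\mathbb R$ measured clockwise. The tangent $(0,1)$ of $e_\alpha$ lies in $\mathcal C_\eta$. By Lemma 3(b), $\xi_\alpha$ is a graph $r=r_\alpha(\Theta)$ with
$$\kappa\le r_\alpha\le C,\qquad|r_\alpha'|\le C.$$
It depends continuously on $\alpha$. The angle $\Theta$ tends to infinity along it, since otherwise the curve would converge to a second fixed point.

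The curve $\xi_0$ does not meet itself. Indeed, $F$ is injective, and the only point of $\bigcup_{n\ge1}F^n(e_0)$ with first coordinate zero is the junction $F(0,0)$. Hence $r_0(\Theta+2\pi)-r_0(\Theta)$ has constant sign. So $r_0(\Theta+2\pi l)$ converges monotonically and uniformly as $l\to\infty$. The limit is a closed Lipschitz graph $\Gamma$. It is the limit set of $\xi_0$, and so $F(\Gamma)=\Gamma$.

To see that $\Gamma$ is $C^1$, let $\mathbf w$ and $\tilde{\mathbf w}$ be two limits of unit tangents of $\xi_0$ at the same point of $\Gamma$. Pull them back $n$ steps and normalize them to unit vectors $\mathbf w_{-n}$ and $\tilde{\mathbf w}_{-n}$. Estimate (14) passes to the limit, so
$$|\mathbf w\wedge\tilde{\mathbf w}|=\frac{\det DF^n\;|\mathbf w_{-n}\wedge\tilde{\mathbf w}_{-n}|}{|DF^n\mathbf w_{-n}|\,|DF^n\tilde{\mathbf w}_{-n}|}\le C_\varepsilon\mu^n\to0 .$$
The limiting tangent is thus unique at every point. By compactness, $r_0'(\Theta+2\pi l)$ converges uniformly to a continuous function. Hence $\Gamma$ is $C^1$, and $F$ acts on it as an orientation-preserving diffeomorphism.

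Let $\lambda_n$ be the expansion of $DF^n$ along $\Gamma$, and let $\nu_n=\det DF^n/\lambda_n$ be the normal expansion. Estimates (13) and (14) give
$$\nu_n/\lambda_n\le C_\varepsilon\mu^n,\qquad\nu_n^2\le C\,C_\varepsilon(\mu/2)^n .$$
So $\Gamma$ is normally attracting. For such a circle, the theorem of Hirsch, Pugh and Shub [15, Theorem 4.1] states that every nearby orbit is asymptotic to an orbit on $\Gamma$. It also states that $\Gamma$ is $C^k$ if $\nu_n/\lambda_n^k$ decays exponentially and uniformly.

We next show that the attraction is global. By the intermediate value theorem in $\alpha$, every point between the graphs of $r_0$ and $r_\alpha$ lies on some $\xi_{\alpha'}$. Given $n_0$, all such points with sufficiently large $\Theta$ belong to $\bigcup_{n\ge n_0}F^n(S)$. This set has area $O(2^{-n_0})$ by (13). On the other hand, a difference $|r_\alpha-r_0|=d$ at one angle produces area at least $\kappa d^2$ between the two Lipschitz graphs. Hence $r_\alpha-r_0\to0$, and every $\xi_\alpha$ approaches $\Gamma$.

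Every nonstationary orbit meets some $e_\alpha$. To see this, take a large $n$ with $Z_n\le0$, so that $u_n\le\varepsilon$. Note that $u_{i+1}\le u^*$ exactly when $u_i\le u_{i-1}$.

- If $u_{n-1}\le u_n$, then $(u_{n-1},u_n)$ lies on a segment $e_\alpha$.
- If $u_{n-1}>u_n$ and $u_{n+1}\ge u_n$, then $(u_n,u_{n+1})$ does.
- Otherwise $u_{n+1}<u_n$ and $R(1-\varepsilon)\le u_{n+2}\le u^*$, so $(u_{n+1},u_{n+2})$ does.

Thus every nonstationary orbit is asymptotic to an orbit on $\Gamma$.

The quadrant $\{v_0<0\le v_1\}$ cuts from $\Gamma$ an arc running from a point to its image. An orbit on $\Gamma$ therefore has one rise time per turn, and its mean period is the reciprocal of the rotation number. If $v_n=0$, then $v_{n-1}$ and $v_{n+1}$ have opposite signs, so a small perturbation shifts a rise time by at most one step. Asymptotic orbits thus have the same mean period. This defines $P_\varepsilon(R)$, and the rational case of (i) follows from Poincaré's classification.

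If the rotation number is irrational, $F|_\Gamma$ is uniquely ergodic, so $n^{-1}\log\lambda_n$ converges uniformly to a constant. This constant is zero, because $\int_\Gamma\lambda_n$ equals the length of $\Gamma$ for all $n$. Hence $\nu_n/\lambda_n^k$ decays exponentially for every $k$, and $\Gamma$ is $C^\infty$. Denjoy's theorem gives the conjugacy to a rotation. This proves (i).

Now we consider the dependence on the parameters, beginning with continuity. Fix $(R,\varepsilon)$ with $\varepsilon>0$. Let $f$ be the lift of $F|_\Gamma$ in the variable $\Theta$, with $0<f(\Theta)-\Theta<2\pi$. Some iterate of $F$ halves the distance to $\Gamma$ in a neighborhood of $\Gamma$.

Change the parameters by a small amount $\Delta$. An orbit of the new map started on $\Gamma$ then stays within $B\Delta$ of $\Gamma$, and its angles satisfy $|\Theta_{n+1}-f(\Theta_n)|\le B\Delta$. Here $B$ depends on the original parameters. Writing $\rho$ for the translation number, we get
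$$\rho(f-B\Delta)\le 2\pi/P_{\rm new}\le\rho(f+B\Delta). \tag{15}$$
This proves continuity at $\varepsilon>0$.

For continuity at $\varepsilon=0$, follow the orbit of $(0,0)$. Let its $l$-th loop start at time $n_l$ with $s=s_l$, and put $\phi_l=n_l-s_l$. By Lemma 3(a),
$$u_{m+1}=R\max\{0,1-c(t-1)\}+O(\eta).$$
Comparison with eq. (9) gives $\phi_{l+1}=g(\phi_l)+O(\eta)$. Each loop has one rise time, so $P_\varepsilon(R)=\lim\phi_l/l$ lies between the translation numbers of $g\pm C\eta$. Since $\eta$ can tend to zero with $\varepsilon$, continuity follows.

For $R\le1.8$, the map $g$ is constant near each integer. There $\phi_l=6l+O(\eta)$ for all $l$, and so $P_\varepsilon(R)=6$.

In view of these facts, it suffices to prove (4) for $R,R'\ge1.8$ and $\varepsilon,\varepsilon'>0$. Move along a straight line in the $(R,\varepsilon)$ plane with $|d\varepsilon/dR|\le\delta$, where $\delta=\eta/C$ with $C$ large. For the orbit of $(0,0)$, put $\zeta_n=-du_n/dR$. Since $0\le\partial_\varepsilon\psi\le\log2$,
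$$\zeta_{n+1}=\sigma_{n+1}\{R(\zeta_n-\zeta_{n-1})-Z_{n+1}/R\}+O(\delta). \tag{16}$$

We claim that, at the start of every loop, $(\zeta_0,\zeta_1)$ is within distance $\eta$ of the cone $\mathcal C_\eta$, with the zero vector included. This holds initially. Assume it for one loop, and write $\zeta=w+z$. Here $w$ solves eq. (11) and starts in $\mathcal C_\eta$, while $z$ solves eq. (16) and starts at size at most $\eta$. By Lemma 3(b), $w$ ends in $\mathcal C_\eta$ and $w_{m-1}\le0$.

Put $h_n=\partial_Rc(n+s)-s\beta_n$, the derivative being taken at fixed $s$. It satisfies $h_0=h_1=0$ and $h_{n+1}=R(h_n-h_{n-1})+c(n+1+s)/R$. Hence
$$z_{m-1}=-h_{m-1}+O(\eta),\qquad z_m=\sigma_m\{-h_m+O(\eta)\}+O(\delta).$$
Since $\beta_{m-1},\beta_m<0$, Lemma 1(b) gives
$$z_{m-1}\le-0.8\ \ \text{if } u_{m-1}\le1+2\eta,\qquad h_m\ge0.8\ \ \text{if } Z_m>-\eta. \tag{17}$$
There are three cases.

- If $Z_m>-\eta$, then $z_m\le O(\delta)$ by (17). Also $Z_{m+1}\le-\kappa$, so $z_{m+1}=o(1)+O(\delta)$ and the next cone contains $(-1,0)$.
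- If $Z_m,Z_{m+1}\le-\eta$, then both $z_m$ and $z_{m+1}$ are $o(1)+O(\delta)$.
- If $Z_m\le-\eta<Z_{m+1}$, then $z_m=o(1)+O(\delta)$ and $u_{m-1}\le1+2\eta$. The braces in eq. (16) for $z_{m+1}$ are at least $0.8R-1-O(\eta)>0$. So $z_{m+1}\ge-O(\delta)$, and the next cone contains $(0,1)$.

In each case $(z_m,z_{m+1})$ is within $o(1)+O(\delta)\le\eta$ of the next cone. As the cone is convex, the claim follows.

Let $D_n$ be the number of $i\le n$ with $u_{i-1}>1/2\ge u_i$. By Lemma 3(a), each loop contains exactly one such crossing, so $D_n/n\to1/P_\varepsilon(R)$. The value $u_i=1/2$ can occur only at position $1$ or $m-1$ of a loop, and its neighbors then lie strictly on opposite sides of $1/2$.

Thus, as the parameters move, $D_n$ can change only when $u_n=1/2$ at position $m-1$. There $du_n/dR=-w_{m-1}-z_{m-1}>0$ by (17), so $D_n$ decreases. Hence $P_\varepsilon(R)$ is nondecreasing along the line. This proves (ii) with $L=1/\delta$.

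Finally we estimate the set of quasi-periodic parameters. If $[R-L\varepsilon,R+L\varepsilon]\subset I\cap J_{p/q}$, then (4) gives $P_\varepsilon(R)=p/q$. By Lemma 2,
$$|Q_\varepsilon|\le CK^2(5^{-K}+L\varepsilon)$$
for every $K$. The choice $K=\lceil\log(1/\varepsilon)\rceil$ gives the upper bound in (iii).

For positivity we use Herman's theorem [16]: there is a set $\mathcal H$ of irrational numbers, of full measure, such that every $C^\infty$ circle diffeomorphism with rotation number in $\mathcal H$ is smoothly conjugate to a rotation. Fix $\varepsilon>0$ and a subinterval on which $P_\varepsilon$ is not constant. Let $\mathcal E$ be the set of $R$ in it with $1/P_\varepsilon(R)\in\mathcal H$. By continuity, the image of $\mathcal E$ under $1/P_\varepsilon$ has positive measure.

At $R_0\in\mathcal E$, part (i) shows that $f$ is $C^\infty$. So it is conjugated to a rotation by a diffeomorphism $H$, and
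$$|\rho(f\pm B\Delta)-\rho(f)|\le B\Delta\max H'.$$
By (15), $1/P_\varepsilon$ satisfies a pointwise Lipschitz condition at $R_0$. A function satisfying such a condition at every point of a null set maps that set to a null set. Therefore $|\mathcal E|>0$, and the theorem is proved. ∎

In conclusion, the relation between $R$ and the period of the max-plus limit cycles extends to the discrete Sel'kov map (2) when $ba^{-1/R}$ is large. In that regime the map has one attracting invariant circle and no chaos. Its mean period is monotone in $R$ and follows the max-plus staircase up to a shift $O(\varepsilon)$. One feature is lost in the ultradiscrete limit: quasi-periodic motion has positive measure in $R$ for every small $\varepsilon>0$, but measure zero at $\varepsilon=0$. The proof gives neither an explicit $\varepsilon_0$ nor a quantitative lower bound for this measure, and it does not count the cycles on $\Gamma$.
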